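\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\title{All functional limits of Galton--Watson processes with immigration under monotone normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a Galton--Watson process with immigration to have a nondeterministic functional limit under some monotone normalization, and we determine all the limits. The offspring and immigration distributions are arbitrary; in particular, the offspring mean may be infinite. Up to a monotone map, each limit is an extremal shot noise process or a self-similar continuous-state branching process with immigration. For a finite offspring mean other than one, the tail condition of Iksanov and Kabluchko~[\textit{Stoch.\ Proc.\ Appl.}, 128 (2018), 291--305] is necessary for a limit with nonzero slope.
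\end{abstract}

\section{Introduction and main result}

The subject of this paper is the long-time behavior of Galton--Watson (GW) processes with immigration; general background can be found in \cite{AN}. Let $X=(X(n))_{n\in\N_0}$ be a GW process with one ancestor, offspring variable $\xi$ and mean $\mu:=\E\xi\in(0,\infty]$. Let $J$ be an $\N_0$-valued random variable which is not a.s.\ zero. Taking copies $X_{i,k}$ of $X$ and $J_k$ of $J$, all independent, we obtain the \emph{GW process with immigration}
$$
Y_n:=\sum_{k=0}^n\sum_{i=1}^{J_k}X_{i,k}(n-k),\quad n\in\N_0 .
$$
Nothing else will be assumed about $\xi$ and $J$.

Write $\Rightarrow$ for weak convergence in the $J_1$-topology on the Skorokhod space $D:=D[0,\infty)$. Let $(t_k,j_k)$ be the atoms of a Poisson random measure on $[0,\infty)\times(0,\infty)$ with mean measure $\dd t\times x^{-2}\dd x$. The \emph{extremal shot noise process} \cite{Dombry,FY1} with slope $\sigma\in\R$ is
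$$
Z_{0,\sigma}(t):=\sup_{t_k\le t}\big(j_k+\sigma(t-t_k)\big),\quad t\ge0,
$$
where $\sup\varnothing:=0$. Building on one-dimensional results of Pakes \cite{Pakes}, Iksanov and Kabluchko \cite[Theorem 1.1]{IK} proved that if $\mu<\infty$ and $x\Prob\{\log J>x\}\to c\in(0,\infty)$, then
\begin{equation}\label{IK}
n^{-1}\log^+Y_{[n\cdot]}\ \Rightarrow\ c\,Z_{0,\,c^{-1}\log\mu}.
\end{equation}
They also obtained extremal processes in the limit when the tail of $\log J$ is heavier and regularly varying. Foucart and Yuan \cite{FY2} established the counterparts for continuous-state branching processes with immigration (CBI processes), allowing for slowly varying tails on the logarithmic scale. They, too, assume a finite mean and regular variation, and they leave open the cases which correspond to $\mu=\infty$ and to $c=0$.

Our purpose is to decide, for every pair $(\xi,J)$, whether a theorem like \eqref{IK} holds with \emph{some} monotone normalization. To state the answer, put
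$$
\psi(\lambda):=-\log\E e^{-\lambda\xi},\qquad \Phi(\lambda):=-\log\E e^{-\lambda J},\qquad L(y):=\frac1{\Phi(1/y)}
$$
for $\lambda,y>0$, and $L(0):=0$. By Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}, $L$ varies slowly at $\infty$ if and only if the tail of $J$ does, and then $L(y)\sim1/\Prob\{J>y\}$.

Unless $\xi\equiv1$, the speed of branching is described by a sequence $c_n\uparrow\infty$ such that
$$
\psi(1/c_n)=1/c_{n+1}\quad\text{if }\mu\le1,\qquad\qquad \psi(1/c_{n+1})=1/c_n\quad\text{if }\mu>1 .
$$
For $\mu\le1$ we take $c_n:=-1/\log\Prob\{X(n)=0\}\sim1/\Prob\{X(n)>0\}$. For $\mu>1$ we start from any sufficiently large $c_1$; when $\mu<\infty$ this gives the Seneta--Heyde constants. Set $g_n:=L(c_n)$. For $\sigma\in\R$, \emph{condition} $(B_\sigma)$ means the following:
$$
\begin{array}{ll}
\text{if }\sigma<0:&\mu\le1,\ \xi\not\equiv1\ \text{ and }\ g_n\sim|\sigma|n;\\[1mm]
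\text{if }\sigma>0:&\mu>1\ \text{ and }\ g_n\sim\sigma n;\\[1mm]
\text{if }\sigma=0:&\xi\equiv1\ \text{ or }\ g_{n+[g_n]}\sim g_n .
\end{array}
$$

One more family of limits is needed. For $\alpha\in(0,1]$ and $\sigma\le0$, let $Z_{\alpha,\sigma}:=U^\alpha$, where $U$ is the CBI process \cite{KW} started at $0$ with branching mechanism $\alpha^{-1}|\sigma|\lambda^{1+\alpha}$ and immigration mechanism $\lambda^\alpha$. Its transition function is given in \eqref{semigroup}. Since $Z_{1,0}(t)=t$ is deterministic, our parameter set is
$$
\mathcal P:=\big(\{0\}\times\R\big)\cup\Big(\big((0,1]\times(-\infty,0]\big)\setminus\{(1,0)\}\Big).
$$

\begin{Theorem}\label{main}
The following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] There is a nondecreasing function $A:\N_0\to\R$ such that $A(Y_n)/n$ converges in distribution to a real random variable which is not a.s.\ constant.
\item[\rm(ii)] There are nondecreasing functions $\varphi_n:\N_0\to\R$, a nondeterministic random element $Z$ of $D$ and a dense set $Q\subset(0,\infty)$ such that the finite-dimensional distributions of $(\varphi_n(Y_{[nt]}))_{t\in Q}$ converge to those of $(Z(t))_{t\in Q}$.
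\item[\rm(iii)] For some $(\alpha,\sigma)\in\mathcal P$, the function $L$ is regularly varying at $\infty$ with index $\alpha$, and $(B_\sigma)$ holds.
\end{itemize}
If they are satisfied, then, as $n\to\infty$,
\begin{equation}\label{FLT}
\frac{L(Y_{[n\cdot]})}{n}\quad\Rightarrow\quad Z_{\alpha,\sigma},
\end{equation}
where $L$ may be replaced by any asymptotically equivalent function. Moreover, every limit in {\rm(ii)} has on $Q$ the finite-dimensional distributions of $H(Z_{\alpha,\sigma})$ for some nondecreasing function $H$.

When $\mu\ne1$, including $\mu=\infty$, condition $(B_\sigma)$ alone implies {\rm(iii)} with $\alpha=0$.
\end{Theorem}

For a finite mean the criterion can be read off from the tail of $J$.

\begin{Cor}\label{cor}
Let $\mu<\infty$, $\mu\neq1$ and $V(x):=1/\Prob\{\log J>x\}$. The assertions of Theorem \ref{main} hold if and only if $V$ is finite and, as $x\to\infty$,
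$$
\text{{\rm(a)}\quad $V(x)\sim x/c$ for some $c\in(0,\infty)$,}\qquad\text{or}\qquad\text{{\rm(b)}\quad $V(x+V(x))\sim V(x)$.}
$$
In that case $\alpha=0$ and $L(y)\sim V(\log y)$, while $\sigma=c^{-1}\log\mu$ under {\rm(a)} and $\sigma=0$ under {\rm(b)}. For $\mu=1$, each of {\rm(a)} and {\rm(b)} is sufficient, with $\alpha=\sigma=0$.
\end{Cor}

\begin{Rem}
Under (a), relation \eqref{FLT} is \eqref{IK}. Condition (b) is Beurling slow variation \cite[Section 2.11]{BGT}. It holds whenever $V$ is regularly varying and $V(x)=o(x)$, which covers \cite[Theorem 1.3]{IK}.

The corollary also has negative consequences for finite $\mu\ne1$. If $x\Prob\{\log J>x\}\to0$, then no choice of the $\varphi_n$ gives a nondeterministic limit. (For CBI processes and the particular normalization in \eqref{FLT}, the failure was noted in \cite{FY2}.) The condition $x\Prob\{\log J>x\}\to\infty$ does not guarantee a limit either. Indeed, (b) fails if $V$ is equivalent to a function which alternately grows with slope $1$ until it doubles and stays constant, and the constant stretches can be made so long that $V(x)=o(x)$.
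\end{Rem}

\begin{Rem}
Here is an example with $\mu=\infty$. Let the tail of $\xi$ be regularly varying with index $-\beta\in(-1,0)$, and let $\Prob\{J>y\}\sim c/\log\log y$. Then $\psi$ is regularly varying at $0$ with index $\beta$, whence $\log c_n\sim\beta\log c_{n+1}$ and $g_n\sim c^{-1}n\log(1/\beta)$. Therefore
$$
n^{-1}\log^+\log^+Y_{[n\cdot]}\ \Rightarrow\ \sup_{t_k\le\cdot}\big(cj_k+(\cdot-t_k)\log(1/\beta)\big).
$$
Next, in contrast to \eqref{IK}, critical branching can produce a nonzero slope. Let $\mu=1$, $\E[\xi;\,\xi>x]\sim(\log x)^{-\beta}$ and $\Prob\{J>y\}\sim c(\log y)^{-1-\beta}$ with $\beta>0$. Then $1-\psi(\lambda)/\lambda\sim(\log1/\lambda)^{-\beta}$ as $\lambda\to0$. Hence $\log c_{n+1}-\log c_n\sim(\log c_n)^{-\beta}$ and $(\log c_n)^{1+\beta}\sim(1+\beta)n$. Thus, although $\E\log^+J<\infty$,
$$
n^{-1}(\log^+Y_{[n\cdot]})^{1+\beta}\ \Rightarrow\ \sup_{t_k\le\cdot}\big(cj_k-(1+\beta)(\cdot-t_k)\big).
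$$
\end{Rem}

\begin{Rem}
For $\alpha>0$, relation \eqref{FLT} amounts to a limit theorem with linear normalization. Such theorems go back to Kawazu and Watanabe \cite{KW}; see also \cite{Li}. The new parts of Theorem \ref{main} are the convergence for $\alpha=0$ under $(B_\sigma)$ alone and the necessity of (iii) for arbitrary monotone normalizations. The normalization $L$ is the one used in \cite{FY2}; for sums of i.i.d.\ variables the idea is Darling's \cite{Darling}. For $\xi\equiv1$, the implication from (i) to (iii) is essentially the converse part of the Darling--Kac theorem \cite{DK}, and Lemma \ref{deconv} adapts the deconvolution argument behind that result. Equation \eqref{resid} is familiar from the work of Balkema and de Haan \cite{BdH} on residual lifetimes.

Theorem \ref{main} does not address normalizations which depend on $t$, nor one-dimensional limit theorems that are not of the form (i). For results of the latter kind see \cite{Pakes,FMY} and, when $\mu=\infty$, \cite{BP}.
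\end{Rem}

\section{Preparatory results}

The functions $\psi$ and $\Phi$ are strictly increasing and concave, they vanish at $0$, and $\psi(\lambda)/\lambda\to\mu$ as $\lambda\to0$. Let $\psi_k$ be the $k$th iterate of $\psi$, and put $R_k(\lambda):=\sum_{j=0}^{k-1}\Phi(\psi_j(\lambda))$. Then
\begin{gather}
\E e^{-\lambda Y_{k-1}}=e^{-R_k(\lambda)},\qquad \E\big(e^{-\lambda Y_{m+k}}\,|\,Y_m\big)=e^{-R_k(\lambda)-\psi_k(\lambda)Y_m},\label{LT}\\
R_{k+l}(\lambda)=R_k(\lambda)+R_l(\psi_k(\lambda)).\label{cocycle}
\end{gather}
If $\mu\le1$, then $\psi_k(\lambda)$ is nonincreasing and $R_k(\lambda)$ is concave in $k$. If $\mu>1$ and $\lambda$ is small, then $\psi_k(\lambda)$ is increasing and $R_k(\lambda)$ is convex in $k$.

Let $Y'$ count those individuals at time $m+k$ who stem from immigration after time $m$, and let $Y''$ count the others. Then
\begin{equation}\label{split}
Y_{m+k}=Y'+Y'',\qquad Y'\overset{d}{=}Y_{k-1},\qquad \E e^{-\lambda Y''}=e^{-R_{m+1}(\psi_k(\lambda))},
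\end{equation}
and $Y'$ is independent of $(Y_m,Y'')$. In particular, $Y_k$ is stochastically nondecreasing in $k$. Throughout, $\cE$ is a standard exponential variable independent of everything else, and
$$
G_\sigma(t):=\exp\Big(-\int_0^t\frac{\dd s}{1-\sigma s}\Big),\qquad t\ge0,\ \sigma t<1 .
$$
Thus $G_0(t)=e^{-t}$ and $G_\sigma(t)=(1-\sigma t)^{1/\sigma}$ for $\sigma\ne0$.

Our first lemma merges the three forms of $(B_\sigma)$ into one. It also shows that the choice of $c_1$ is immaterial.

\begin{Lemma}\label{flow}
Condition $(B_\sigma)$ holds if and only if, for every $t\ge0$ with $\sigma t<1$,
\begin{equation}\label{C}
\frac{\Phi(\lambda)}{\Phi(\psi_k(\lambda))}\to1-\sigma t\qquad\text{as }\lambda\to0,\ k\Phi(\lambda)\to t .
\end{equation}
In this case $e^{-R_k(\lambda)}\to G_\sigma(t)$ in the same limit, and $L$ is slowly varying if $\mu\ne1$.
\end{Lemma}

\begin{proof}
The case $\xi\equiv1$ is trivial, so we exclude it.

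Assume $(B_\sigma)$, which entails $g_{m+1}\sim g_m$. Define $m$ by $c_m\le1/\lambda<c_{m+1}$. Then $1/\Phi(\lambda)\sim g_m$, $k/g_m\to t$ and
$$
g_{m\pm k}\le1/\Phi(\psi_k(\lambda))\le g_{m\pm k+1},
$$
with the plus sign if $\mu\le1$, and with the minus sign if $\mu>1$ and $k<m$. For $\sigma\ne0$ we have $m\pm k\sim(1-\sigma t)m$, and \eqref{C} follows. For $\sigma=0$, iteration of $(B_0)$ gives $g_{m+[Kg_m]}\sim g_m$ for all $K>0$, which settles the case $\mu\le1$. If $\mu>1$, fix $\eps\in(0,1)$ and let $m'$ be the least index with $g_{m'}\ge(1-\eps)g_m$. Then $g_{m'}\sim(1-\eps)g_m$, so that for each $K$ eventually $g_{m'+[Kg_{m'}]}<g_m$. Consequently $m-k\ge m'$ and $g_{m-k}\ge(1-\eps)g_m$ eventually. This proves \eqref{C}.

Conversely, assume \eqref{C}. The monotonicity of $\psi_k(\lambda)$ in $k$ shows that $\sigma\le0$ if $\mu\le1$ and $\sigma\ge0$ if $\mu>1$. Fix $t>0$ with $\sigma t<1$. We claim that
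\begin{equation}\label{forward}
g_{m+[tg_m]}/g_m\to1+|\sigma|t,\qquad m\to\infty.
\end{equation}
Put $k=[tg_m]$. For $\mu\le1$ apply \eqref{C} with $\lambda=1/c_m$. For $\mu>1$ apply it with $\lambda=1/c_{m+k}$: every limit point $r\in[0,1]$ of $g_m/g_{m+k}$ satisfies $r=1-\sigma tr$. So \eqref{forward} holds, and for $\sigma=0$ we are done. For $\sigma\neq0$, take $m_0$ large and $m_{j+1}:=m_j+[tg_{m_j}]$. By \eqref{forward}, $g_{m_{j+1}}-g_{m_j}\sim|\sigma|(m_{j+1}-m_j)$, whence $g_{m_j}\sim|\sigma|m_j$ and $m_{j+1}/m_j\to1+|\sigma|t$. As $(g_m)$ is monotone and $t$ is arbitrarily small, $g_m\sim|\sigma|m$.

The convergence of $R_k(\lambda)$ follows from \eqref{C} by bounded convergence in
$$
R_k(\lambda)=\int_0^{k\Phi(\lambda)}\frac{\Phi(\psi_{[s/\Phi(\lambda)]}(\lambda))}{\Phi(\lambda)}\,\dd s .
$$
Finally, \eqref{C} with $k=1$ reads $\Phi(\psi(\lambda))\sim\Phi(\lambda)$. If $\mu\ne1$, it gives $\Phi(r\lambda)\sim\Phi(\lambda)$ for some $r\ne1$, so the monotone function $\Phi$ varies slowly at $0$.
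\end{proof}

\begin{Lemma}\label{infdiv}
Let $\mu\le1$ and $y_n\to\infty$. Suppose that $e^{-R_{k_n}(\lambda/y_n)}\to\int e^{-\lambda x}\nu(\dd x)$ for all $\lambda>0$, where $\nu$ is a nonzero finite measure on $[0,\infty)$ with bounded support. Then $\nu$ is concentrated at one point.
\end{Lemma}

\begin{proof}
The summands of $R_{k_n}(\lambda/y_n)$ are at most $\Phi(\lambda/y_n)\to0$. Hence $R_{k_n}(\lambda/y_n)$ has the same limit as $\sum_{j<k_n}(1-e^{-\Phi(\psi_j(\lambda/y_n))})$. This is a Bernstein function of $\lambda$, because each $e^{-\Phi\circ\psi_j}$ is a Laplace transform. Pointwise limits of Bernstein functions are Bernstein functions, so $\nu$, once normalized, is infinitely divisible. An infinitely divisible law with bounded support is degenerate \cite[Corollary 24.4]{Sato}.
\end{proof}

\emph{In the rest of this section we assume assertion {\rm(i)} of Theorem \ref{main}}, and denote the limit by $W$. We may replace $A$ by $A\vee1$, and we put $A(y):=A([y])$ for real $y\geq0$. Clearly $W\ge0$ and $A$ is unbounded. Let
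$$
T:=1/W\in(0,\infty],\qquad \gamma(t):=\Prob\{T>t\}.
$$
Since $\{A(Y_k)<A(y)\}\subset\{Y_k\le y\}\subset\{A(Y_k)\le A(y)\}$, we have
\begin{equation}\label{basic}
\Prob\{Y_k\le y\}\to\gamma(t)\qquad\text{as }y\to\infty,\ k/A(y)\to t,
\end{equation}
at each continuity point $t>0$ of $\gamma$. By monotonicity this also holds for $t=0$.

\begin{Lemma}\label{doubling}
There is $C$ such that $A(2y)\le CA(y)$ for all $y\ge0$. If $\mu>1$, then $A$ is slowly varying. In all cases $T<\infty$ a.s.
\end{Lemma}

\begin{proof}
{\sc Case $\mu>1$.} Here $R_k(\lambda)\to\infty$ for all $\lambda>0$, so $Y_k\to\infty$ in probability. Choose $j$ with $\mu^j>2$. By the law of large numbers, $\Prob\{Y_{k+j}\le2Y_k\}\to0$. Thus $\Prob\{Y_{k+j}\le2y\}\le\Prob\{Y_k\le y\}+o(1)$ as $k\to\infty$, uniformly in $y$. If $A(2y)/A(y)\ge r>1$ along a sequence $y\to\infty$, then \eqref{basic} gives $\gamma(t/r)\le\gamma(t)$ for all but countably many $t$. Then $\gamma\equiv1$ and $W=0$, which is excluded. So $A(2y)\sim A(y)$.

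\vspace*{2mm}
\noindent{\sc Case $\mu\le1$.} Suppose that $A(2y_n)/A(y_n)\to\infty$; necessarily $y_n\to\infty$. As $W$ is nondegenerate, $\gamma$ has continuity points $s_1<s_2$ at which its values lie in $(0,1)$. Let $x\in\{1/2,1\}$, $i\in\{1,2\}$ and $k_n=[s_iA(xy_n)]$. By \eqref{basic}, $\Prob\{Y_{k_n-1}\le2y_n\}\to1$. By Lemma \ref{infdiv}, each subsequential limit of $Y_{k_n-1}/y_n$ is therefore a constant. The constant is $x$, because $\Prob\{Y_{k_n-1}\le xy_n\}\to\gamma(s_i)\in(0,1)$. Thus
\begin{equation}\label{const}
R_{[s_iA(xy_n)]}(\lambda/y_n)\to\lambda x,\qquad\lambda>0 .
\end{equation}
Put $d=[s_1A(y_n/2)]$, $d'=[s_2A(y_n/2)]$ and $\lambda_n=\psi_d(1/y_n)$. By \eqref{cocycle} and \eqref{const}, $R_{d'-d}(\lambda_n)\to0$. Concavity in the index gives $R_d(\lambda_n)\to0$, and then \eqref{const} forces $y_n\lambda_n\to0$. With $k=[s_1A(y_n)]$ we obtain
$$
R_k(1/y_n)\le R_d(1/y_n)+R_k(\lambda_n)\to1/2,
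$$
whereas the left-hand side tends to $1$. This contradiction proves the existence of $C$.

\vspace*{2mm}
\noindent{\sc Finiteness of $T$.} Suppose that $q:=\Prob\{W=0\}>0$. Fix $s\in(0,1/C)$ and write $Y_n=Y'+Y''$ as in \eqref{split}, with $k=[sn]$. By independence, for every $\eps>0$,
$$
\liminf_{n\to\infty}\Prob\{A(Y'')\le\eps n\}\ge\liminf_{n\to\infty}\frac{\Prob\{A(Y_n)\le\eps n\}}{\Prob\{A(Y')\le\eps n\}}\ge\frac q{\Prob\{sW\le\eps\}} .
$$
The right-hand side tends to $1$ as $\eps\downarrow0$, and the left-hand side is nondecreasing in $\eps$. Hence $A(Y'')/n\to0$ in probability. Since $A(Y_n)\le C(A(Y')+A(Y''))$, the variable $W$ is stochastically dominated by $CsW$. So $W=0$ a.s., a contradiction.
\end{proof}

Next we express (i) in terms of Laplace transforms.

\begin{Lemma}\label{laplace}
Let $y_n\to\infty$ and $\tau_n:=A(y_n)$. Along a suitable subsequence, $A(xy_n)/\tau_n\to h(x)\in(0,\infty)$ for all $x>0$, and
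\begin{equation}\label{ell}
e^{-R_{[t\tau_n]}(\lambda/y_n)}\to\ell_t(\lambda):=\Prob\{Th(\cE/\lambda)>t\}=\int_0^\infty\lambda e^{-\lambda x}\gamma\big(t/h(x)\big)\dd x
\end{equation}
for all $\lambda>0$ and all continuity points $t>0$ of $t\mapsto\ell_t(\lambda)$.

If $\mu\le1$, then \eqref{ell} holds for all $t>0$, and $\ell_{s+t}(\lambda)\ge\ell_s(\lambda)\ell_t(\lambda)>0$. In this case also $L(y)=O(A(y))$ as $y\to\infty$.
\end{Lemma}

\begin{proof}
The function $h$ is provided by Helly's theorem and Lemma \ref{doubling}. As $e^{-R_k(\lambda/y)}=\Prob\{Y_{k-1}\le y\cE/\lambda\}$, relation \eqref{ell} follows from \eqref{basic} by dominated convergence. Note that $\ell_t(\lambda)$ tends to $1$ as $t\to0$ and to $0$ as $t\to\infty$.

Let $\mu\le1$. The function $t\mapsto R_{[t\tau_n]}(\lambda/y_n)$ differs by at most $\Phi(\lambda/y_n)\to0$ from a concave function vanishing at $0$. Hence the right-continuous function $t\mapsto-\log\ell_t(\lambda)$ is finite and concave, and therefore continuous and subadditive. Finally, $R_k(1/y)\le k/L(y)$. If $A(y_n)/L(y_n)\to0$ along some sequence, we would get $\ell_t(1)=1$ for all $t$, which is impossible.
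\end{proof}

The following lemma shows that for $\mu\le1$ regular variation is automatic once $(B_\sigma)$ is known.

\begin{Lemma}\label{deconv}
Let $\mu\le1$ and $\sigma\le0$.
\begin{itemize}
\item[\rm(a)] Suppose that $y_n\to\infty$ and $e^{-R_{[tL(y_n)]}(1/y_n)}\to G_\sigma(t)$ for all $t>0$. Then there is a nondecreasing $h_\sigma:(0,\infty)\to(0,\infty)$, not depending on $(y_n)$, such that $\Prob\{Th_\sigma(\cE)>t\}=G_\sigma(t)$ for $t>0$, and $A(xy_n)/L(y_n)\to h_\sigma(x)$ at all continuity points $x$ of $h_\sigma$.
\item[\rm(b)] If $(B_\sigma)$ holds, then so does assertion {\rm(iii)} of Theorem \ref{main}.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) From any subsequence extract one as in Lemma \ref{laplace}. Both $t\mapsto\ell_t(1)$ and $G_\sigma$ are tails of laws on $(0,\infty)$, so $A(y_n)/L(y_n)$ stays bounded away from $0$ and $\infty$. Along a further subsequence, $A(xy_n)/L(y_n)\to\tilde h(x)\in(0,\infty)$ for all $x>0$, and $N:=T\tilde h(\cE)$ has tail $G_\sigma$.

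Thus $N\overset d=\cE$ if $\sigma=0$, and $N\overset d=\cE/(|\sigma|\Gamma)$ if $\sigma<0$, where $\Gamma$ is gamma distributed with shape $1/|\sigma|$. Since the gamma function has no zeros, $\E N^{iu}\ne0$ for all $u\in\R$. The identity $\E N^{iu}=\E T^{iu}\,\E\tilde h(\cE)^{iu}$ now determines the law of $\tilde h(\cE)$. This law determines the monotone function $\tilde h$ except at its jumps.

(b) By Lemma \ref{flow}, part (a) applies to every sequence $y_n\to\infty$. Hence $L(ry)/L(y)\to h_\sigma(rx)/h_\sigma(x)$ as $y\to\infty$, whenever $x$ and $rx$ are continuity points of $h_\sigma$. So $L$ is regularly varying with some index $\alpha$, and $h_\sigma(x)=\kappa x^\alpha$ for some $\kappa>0$. As $\Phi$ is increasing and concave, $\alpha\in[0,1]$. If $(\alpha,\sigma)=(1,0)$, then $\kappa T\cE\overset d=\cE$, which gives $T=1/\kappa$ a.s. This is excluded, so $(\alpha,\sigma)\in\mathcal P$.
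\end{proof}

Our last lemma will be used to pass from an exponential limit along one sequence to exponential limits along all sequences.

\begin{Lemma}\label{expo}
Let $\mu\le1$, and suppose that $TB\overset d=\cE$ for some positive random variable $B$ independent of $T$. Then every limit in \eqref{ell} satisfies $\ell_t(1)=e^{-\theta t}$, $t>0$, for some $\theta\in(0,\infty)$.
\end{Lemma}

\begin{proof}
It suffices to show that $\log\ell_t(1)$ is linear in $t$. Put $d=[\tau_n]$. We may assume that $y_n\psi_d(1/y_n)\to\rho\in[0,1]$.

\vspace*{2mm}
\noindent{\sc Case $\rho=1$.} By concavity, $y_n\psi_{jd}(1/y_n)\ge(y_n\psi_d(1/y_n))^j\to1$ for each $j\in\N$. Since $\Phi(r\lambda)\ge r\Phi(\lambda)$ for $r\le1$, we infer $R_{[t\tau_n]}(1/y_n)\sim t\tau_n\Phi(1/y_n)$. So the limit is linear in $t$.

\vspace*{2mm}
\noindent{\sc Case $\rho<1$.} Fix $r\in(\rho,1)$. By \eqref{cocycle}, $R_k(1/y_n)\le R_d(1/y_n)+R_k(r/y_n)$ for large $n$ and all $k$. Thus $\ell_t(1)\ge\ell_1(1)\ell_t(r)$. Hence there is $x_0$ such that, for all $t>0$,
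$$
\int_{x_0}^\infty e^{-x}\gamma\big(t/h(x)\big)\dd x\le r^{-1}e^{-(1-r)x_0}\ell_t(r)\le\tfrac12\ell_t(1).
$$
The integral over $(0,x_0)$ is at most $\gamma(t/h(x_0))$. It follows that
$$
e^{-x}\gamma\big(t/h(x)\big)\le\ell_t(1)\le2\gamma\big(t/h(x_0)\big),\qquad x,t>0 .
$$
If $h(x)>h(x_0)$ for some $x$, iteration of this inequality bounds $\gamma(t)$ from below by a power of $t$ for large $t$. This is impossible, since $TB\overset d=\cE$ implies $\E T^p<\infty$ for all $p>0$. So $h$ is constant on $[x_0,\infty)$, and $\ell_t(0+)=\gamma(t/h(x_0))$.

Lemma \ref{laplace} now gives $\gamma(s+t)\ge\gamma(s)\gamma(t)$. Integration over $s,t>0$ yields $\E T^2\ge2(\E T)^2$. As $\E T\,\E B=1$ and $\E T^2\,\E B^2=2$, we get $\E B^2\le(\E B)^2$. So $B$ is constant and $T$ is exponentially distributed.

Finally, $\ell_1$ is the Laplace transform of the measure $\nu$ given by $\nu[0,x]=\gamma(1/h(x+))$. This measure is supported by $[0,x_0]$ and charges every neighborhood of $0$. By Lemma \ref{infdiv} it is concentrated at $0$. Hence $h\equiv h(1)=1$, and $\ell_t(1)=\gamma(t)$ is an exponential tail.
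\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The last sentence of the theorem is contained in Lemma \ref{flow}. Step 1 derives the consequences of (iii), Step 2 reduces (ii) to (i), and Steps 3--5 show that (i) implies (iii).

\vspace*{2mm}
\noindent\textsc{Step 1: Consequences of} (iii). For $r\in[0,\infty]$ put $K_\alpha(r):=\exp(-r^{1/\alpha})$ if $\alpha>0$, and $K_0(r):=\mathbf 1_{\{r\le1\}}$. The process $Z_{\alpha,\sigma}$ is a Feller process on $[0,\infty)$ whose transition function satisfies
\begin{equation}\label{semigroup}
\int K_\alpha(w/x)\,P_t(z,\dd w)=G_\sigma(t/x)\,K_\alpha\Big(\frac z{x-\sigma t}\Big),\qquad x>\sigma^+t .
\end{equation}
For $\alpha>0$ this is the Laplace transform, at $\lambda=x^{-1/\alpha}$, of the Feller semigroup of $U$; see \cite{KW}. For $\alpha=0$, $P_t(z,\cdot)$ is the law of $(z+\sigma t)^+\vee Z_{0,\sigma}(t)$. The Feller property is then evident, and \eqref{semigroup} is a Poisson void probability; see also \cite{FY1}. In both cases, \eqref{semigroup} for a dense set of $x>\sigma^+t$ determines $P_t(z,\cdot)$ among the laws on $[0,\infty]$. (For $\alpha=0$, note that $G_\sigma(t/x)\to0$ as $x\downarrow\sigma^+t$.)

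For $(\alpha,\sigma)\in\mathcal P$ and $t>0$, the law of $Z_{\alpha,\sigma}(t)$ has no atoms. For $\alpha=0$ this is seen from \eqref{semigroup}. For $\alpha>0$, $U(t)$ has Laplace transform $G_\sigma(t\lambda^\alpha)$, so its law is a gamma law if $\alpha=1$ and a scale mixture of positive stable laws if $\alpha<1$.

We have $L(Y_0)/n\to0$. By the convergence theorem for Markov chains with a Feller limit \cite[Chapter 4, Theorem 2.12]{EK}, relation \eqref{FLT} follows once we show that
\begin{equation}\label{sg}
\sup_{y\in\N_0}\big|\E_yf\big(L(Y_{[nt]})/n\big)-P_tf\big(L(y)/n\big)\big|\to0
\end{equation}
for all $t>0$ and all continuous $f$ vanishing at $\infty$. Here $\E_y$ refers to the chain started at $y$.

Monotonicity and regular variation of $L$ give the following implication. For $x\in(0,\infty)$ and $z\in[0,\infty]$, with $z\ne x$ if $\alpha=0$,
\begin{equation}\label{kernel}
\text{if}\quad\frac{L(1/\lambda_n)}n\to x\quad\text{and}\quad\frac{L(y_n)}n\to z,\quad\text{then}\quad e^{-\lambda_ny_n}\to K_\alpha(z/x).
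\end{equation}
Take any starting points $y_n$. Along a subsequence, $L(y_n)/n\to z\in[0,\infty]$, and $L(Y_{[nt]})/n$ converges in law to a $[0,\infty]$-valued variable $\zeta$. For $x>\sigma^+t$ define $\lambda_n$ by $L(1/\lambda_n)=nx$. By Lemma \ref{flow},
$$
e^{-R_{[nt]}(\lambda_n)}\to G_\sigma(t/x),\qquad L\big(1/\psi_{[nt]}(\lambda_n)\big)/n\to x-\sigma t .
$$
Applying \eqref{kernel} to both sides of the second formula in \eqref{LT}, we find that $\E K_\alpha(\zeta/x)$ equals the right-hand side of \eqref{semigroup} for all but countably many $x>\sigma^+t$. So $\zeta$ has law $P_t(z,\cdot)$ if $z<\infty$, and $\zeta=\infty$ a.s.\ if $z=\infty$. As $P_tf$ is continuous and vanishes at $\infty$, this proves \eqref{sg} and hence \eqref{FLT}.

Feller processes have no fixed discontinuities, so (i) and (ii) follow. If $\tilde L\sim L$, then $|\tilde L-L|\le\eps L+C_\eps$ on $\N_0$ for each $\eps>0$, so $\tilde L$ can replace $L$ in \eqref{FLT}.

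Now let $\varphi_n$ and $Z$ be as in (ii). We can write $\varphi_n(y)=H_n(L(y)/n)$ with $H_n$ nondecreasing on $[0,\infty)$. Along a subsequence, $H_n$ converges pointwise to a nondecreasing $H$ with values in $[-\infty,\infty]$. Then $H_n(z_n)\to H(z)$ whenever $z_n\to z>0$ and $H$ is continuous at $z$. Since $Z_{\alpha,\sigma}(t)$ has no atoms, $Z$ and $H(Z_{\alpha,\sigma})$ have the same finite-dimensional distributions on $Q$.

\vspace*{2mm}
\noindent\textsc{Step 2:} (ii) \textsc{implies} (i). We may assume that $Q$ is countable. By right-continuity, $Z(t_0)$ is nondegenerate for some $t_0\in Q$. Choose $x$ which is not an atom of any $Z(t)$, $t\in Q$, and for which $F(t):=\Prob\{Z(t)\le x\}$ satisfies $0<F(t_0)<1$. For $n\geq n_0$, say, the inequality $\varphi_n(y)\le x$ is equivalent to $y\le b_n$ for some $b_n\in\N_0$. Thus
$$
\Prob\{Y_{[nt]}\le b_n\}\to F(t),\qquad t\in Q,
$$
and $F$ is nonincreasing on $Q$. Let $F(0+)$ be its limit at $0$ along $Q$. By \eqref{split},
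$$
\Prob\{Z(t_0)\le x,\,Z(t)\le x\}\le F(t_0)F(0+),\qquad t\in Q,\ t>t_0 .
$$
As $t\downarrow t_0$, both the left-hand side and $F(t)$ tend to $F(t_0)$. So $F(0+)=1$, and $0<F(t)<1$ for $t\in Q$ in a right neighborhood of $t_0$.

If $b_n$ were constant along a subsequence, $F$ would be constant on $Q$. Hence $b_n\to\infty$. Put $a_n:=\max_{n_0\le k\le n}b_k=b_{k(n)}$, where $k(n)\le n$ and $k(n)\to\infty$. Then
$$
\Prob\{Y_{[nt]}\le b_n\}\le\Prob\{Y_{[nt]}\le a_n\}\le\Prob\{Y_{[k(n)t]}\le b_{k(n)}\},
$$
so the middle term also tends to $F(t)$. Let $A(y):=\min\{k\ge n_0:a_k\ge y\}$. For $z>0$ and large $n$ we have $\Prob\{A(Y_n)\le nz\}=\Prob\{Y_n\le a_{[nz]}\}$. All limit points of this sequence lie in $[F(t''),F(t')]$ whenever $t',t''\in Q$ and $t'<1/z<t''$. Hence $A(Y_n)/n$ converges in law on $[0,\infty]$. By the two properties of $F$ found above, the limit is a.s.\ finite and nondegenerate.

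\vspace*{2mm}
From now on we assume (i) and use the notation of Section 2. If $\xi\equiv1$, then $(B_0)$ holds, and Lemma \ref{deconv}(b) gives (iii). Three cases remain.

\vspace*{2mm}
\noindent\textsc{Step 3: The case $\mu>1$.} By Lemma \ref{doubling}, we always have $h\equiv1$ in Lemma \ref{laplace}. So, at the continuity points $t$ of $\gamma$,
\begin{equation}\label{super}
e^{-R_k(1/y)}\to\gamma(t)\qquad\text{as }y\to\infty,\ k/A(y)\to t ,
\end{equation}
and the limit is $0$ if $k/A(y)\to\infty$. Let $t^*:=\sup\{t:\gamma(t)>0\}$ and $\Lambda:=-\log\gamma$. Since $R_k(1/y)$ is convex in $k$ and $\Lambda(0+)=0$, the function $\Lambda$ is convex and continuous on $[0,t^*)$.

Fix $s\in(0,t^*)$. Let $y\to\infty$ and $k/A(y)\to s$, and put $y':=1/\psi_k(1/y)\le y$. By \eqref{cocycle} and \eqref{super},
$$
e^{-R_{[tA(y)]}(1/y')}\to\gamma(s+t)/\gamma(s)
$$
for all but countably many $t>0$. The limit is positive for small $t$. This forces $y'\to\infty$, and shows that every limit point $b\in[0,1]$ of $A(y')/A(y)$ is positive. Using \eqref{super} again, together with right-continuity, we obtain
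\begin{equation}\label{resid}
\gamma(s+t)=\gamma(s)\gamma(t/b),\qquad t\ge0 .
\end{equation}
This equation determines $b=b(s)$, so that
\begin{equation}\label{level}
A\big(1/\psi_k(1/y)\big)/A(y)\to b(s)\qquad\text{as }y\to\infty,\ k/A(y)\to s .
\end{equation}

As $T$ is nondegenerate, $s_0:=\operatorname{ess\,inf}T<t^*$. If $s_0>0$, then $\gamma(s_0)=1$ by continuity, and \eqref{resid} gives $\gamma=1$ in a right neighborhood of $s_0$, which is absurd. So $\gamma<1$ on $(0,\infty)$, and by \eqref{resid} $\gamma$ is strictly decreasing on $[0,t^*)$. For $s,t\in(0,t^*)$ we have
$$
\gamma(s+tb(s))=\gamma(s)\gamma(t)=\gamma(t+sb(t))>0,
$$
whence $s+tb(s)=t+sb(t)$. Thus $b(s)=1-\theta s$ for some $\theta\ge0$. Equation \eqref{resid} also gives $t^*-s=b(s)t^*$. Together with $b>0$, this shows that $t^*=1/\theta\in(0,\infty]$. Let $\kappa\in[0,\infty)$ be the right derivative of $\Lambda$ at $0$. By \eqref{resid}, the right derivative at $s$ is $\kappa/b(s)$. As $\Lambda$ is not constant, $\kappa>0$.

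We claim that $A(y)/L(y)\to\kappa$. The inequality $R_k(1/y)\ge k/L(y)$ gives $\limsup A(y)/L(y)\le\Lambda(s)/s$, which tends to $\kappa$ as $s\downarrow0$. For the lower bound, fix $r>1$ and choose $s$ with $rb(s)>1$. Since $A$ is slowly varying and unbounded, there is $\hat y=\hat y(y)$ with $A(\hat y)\sim rA(y)$. Put $k=[sA(\hat y)]$. By \eqref{level}, eventually $\psi_k(1/\hat y)<1/y$, and therefore $R_k(1/\hat y)\le k/L(y)$. Hence $\liminf A(y)/L(y)\ge\Lambda(s)/(rs)\ge\kappa/r$, and the claim follows.

Consequently, \eqref{level} is \eqref{C} with $\sigma=\theta/\kappa$ and $t=\kappa s>0$. The case $t=0$ follows by monotonicity. By Lemma \ref{flow}, (iii) holds with $\alpha=0$.

\vspace*{2mm}
\noindent\textsc{Step 4: The case $\mu\le1$, $\xi\not\equiv1$ and $\eta:=\inf_m g_m/m>0$.} Put $S(k,l):=\sum_{i=k}^{l-1}1/g_i=R_{l-k}(1/c_k)$ for $k<l$. Split $Y_{l-1}=Y'+Y''$ as in \eqref{split}, with $Y'\overset d=Y_{k-1}$. Since $\psi_k(\infty)=1/c_k$, we have $\Prob\{Y''=0\}=e^{-S(k,l)}$. For $j\in\N$ and $y\ge0$, Markov's inequality gives
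$$
\Prob\{Y''\le y\}\le e^{y/c_j}\,\E e^{-Y''/c_j}=e^{y/c_j-S(k+j,\,l+j)}\le e^{y/c_j+j/g_k-S(k,l)} .
$$
By independence,
\begin{equation}\label{sandwich}
e^{-S(k,l)}\Prob\{Y_{k-1}\le y\}\le\Prob\{Y_{l-1}\le y\}\le e^{y/c_j+j/g_k-S(k,l)}\Prob\{Y_{k-1}\le y\}.
\end{equation}

Fix $r>1$, $\eps\in(0,1)$ and $z>0$ such that neither $z$ nor $z/r$ is an atom of $W$. In \eqref{sandwich} take
$$
k=n,\qquad l=[rn],\qquad j=[\eps n],\qquad y=\max\{i\in\N_0:A(i)\le nz\}.
$$
Then $\Prob\{Y_{k-1}\le y\}\to\Prob\{W\le z\}$ and $\Prob\{Y_{l-1}\le y\}\to\Prob\{W\le z/r\}$. As $S(n,[rn])\le r/\eta$, the first inequality in \eqref{sandwich} yields $\Prob\{W\le z/r\}\ge e^{-r/\eta}\Prob\{W\le z\}$. So the distribution function of $W$ is positive on $(0,\infty)$.

By Lemmas \ref{doubling} and \ref{laplace}, $A(\eps c_j)$ is at least a constant multiple of $L(c_j)=g_j\ge\eta j$, the constant depending on $\eps$. If $z$ is small enough, we therefore have $A(y)<A(\eps c_j)$, and hence $y<\eps c_j$, for large $n$. Now \eqref{sandwich} shows that all limit points of $S(n,[rn])$ lie in an interval of length $\eps+\eps/\eta$. Since $\eps$ is arbitrary, $S(n,[rn])$ converges for each $r>1$. The limit is monotone and additive in $\log r$, so it equals $\delta\log r$ for some $\delta\ge0$.

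If $\delta=0$, then Lemma \ref{laplace} with $y_n=c_n$ gives, for all $t>0$,
$$
\log\ell_t(1)-\log\ell_{2t}(1)=\lim S\big(n+[t\tau_n],\,n+[2t\tau_n]\big)=0 .
$$
This is impossible for the tail of a law on $(0,\infty)$, so $\delta>0$. Letting $n\to\infty$ and then $r\downarrow1$ in
$$
\frac{S(n,[rn])}{r-1}\le\frac n{g_n}\le\frac{S([n/r],n)}{1-1/r},
$$
we get $n/g_n\to\delta$. Thus $(B_{-1/\delta})$ holds, and Lemma \ref{deconv}(b) gives (iii).

\vspace*{2mm}
\noindent\textsc{Step 5: The case $\mu\le1$, $\xi\not\equiv1$ and $\inf_m g_m/m=0$.} We first check that for each $i\in\N$ there are arbitrarily large $m$ with
\begin{equation}\label{flat}
g_{m+[ig_m]}\le(1+1/i)g_m .
\end{equation}
Otherwise, take $m_0$ large and $m_{j+1}:=m_j+[ig_{m_j}]$. Then $g_{m_{j+1}}-g_{m_j}\ge(m_{j+1}-m_j)/i^2$. Summation gives $m_{j+1}\le m_0+(i^2+i)g_{m_j}$, so $m=O(g_m)$, contrary to our assumption.

By \eqref{flat}, there is a sequence of indices $m\to\infty$ along which $R_{[tg_m]}(1/c_m)\to t$ for all $t>0$. Lemma \ref{deconv}(a) gives $Th_0(\cE)\overset d=\cE$, so Lemma \ref{expo} applies. Put $\tau_m:=A(c_m)$. Then \emph{every} sequence of indices $m\to\infty$ has a subsequence along which
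$$
\sum_{0\le j<[t\tau_m]}\frac1{g_{m+j}}=R_{[t\tau_m]}(1/c_m)\to\theta t,\qquad t>0,
$$
for some $\theta\in(0,\infty)$. Since $(g_m)$ is monotone, $\tau_m/g_{m+[t\tau_m]}\to\theta$ along this subsequence for every $t>0$. Consequently, for each $K>1$,
\begin{equation}\label{flat2}
g_{m+[K\tau_m]}\sim g_{m+[\tau_m]}=O(\tau_m),\qquad m\to\infty .
\end{equation}
Given a large $k$, let $m$ be the largest index with $m+[\tau_m]\le k$. We have $\tau_{m+1}=O(\tau_m)$ by Lemma \ref{doubling}, because $c_{m+1}/c_m\to1/\mu$. So $k=m+O(\tau_m)$. By \eqref{flat2}, $g_k=O(\tau_m)$, whence also $k+[g_k]=m+O(\tau_m)$. A second application of \eqref{flat2} gives $g_{k+[g_k]}\sim g_k$. This is $(B_0)$, and Lemma \ref{deconv}(b) gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each of (a) and (b) implies $V(x+1)\sim V(x)$, that is, slow variation of the tail of $J$. For $\mu\ne1$ so does $(B_\sigma)$, by Lemma \ref{flow}. We may therefore assume that $L$ is slowly varying and $L(e^x)\sim V(x)$. We may also assume that $\xi\not\equiv1$. Put $x_n:=\log c_n$. Then
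$$
g_n\sim V(x_n)\qquad\text{and}\qquad x_{n+1}-x_n\to|\log\mu| .
$$

If $\mu\ne1$ and $\sigma\neq0$, then by monotonicity $g_n\sim|\sigma|n$ is equivalent to $V(x)\sim|\sigma|x/|\log\mu|$. So (a) is equivalent to $(B_\sigma)$ with $\sigma=c^{-1}\log\mu$.

By iteration, (b) implies $V(x+KV(x))\sim V(x)$ for all $K>0$, and $(B_0)$ implies $g_{n+[Kg_n]}\sim g_n$ for all $K>0$. As the increments of $(x_n)$ are bounded, (b) implies $(B_0)$. For $\mu\ne1$ the increments are also bounded away from zero, so $(B_0)$ implies (b).

Finally, if $\mu=1$ and (a) holds, then $x_{n+[g_n]}=x_n+o(g_n)\sim x_n$, which gives $(B_0)$. It remains to apply Theorem \ref{main}.
\end{proof}

\end{document}
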